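\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{A short count of the quivers of mutation type $D_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buan and Torkildsen that, for
$n\geq 5$, there are $\sum_{d|n}\phi(n/d)\binom{2d}{d}/(2n)$ quivers
mutation equivalent to a Dynkin quiver of type $D_n$. The main step is to
carry an isomorphism of quivers along mutations until both quivers are
oriented cycles.
\end{abstract}

\maketitle

\section*{Introduction}
The mutations of Fomin and Zelevinsky \cite{fz} produce only finitely many
quivers from a Dynkin quiver. Let $d(n)$ be the number of these, up to
isomorphism, in type $D_n$. Buan and Torkildsen \cite{bt} proved that
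\[
d(4)=6 \qquad\text{and}\qquad
d(n)=\frac{1}{2n}\sum_{d|n}\phi(n/d)\binom{2d}{d}\quad\text{for } n\geq 5,
\]
with $\phi$ denoting Euler's function. This note gives a simpler proof.

As in \cite{bt}, there are two steps. The first is to show that a
triangulation of a punctured $n$-gon is determined by its quiver, up to
rotation and inversion of tags. Given two triangulations with isomorphic
quivers, we flip corresponding diagonals in both until the first one consists
of $n$ radii. Both quivers are then oriented $n$-cycles. The claim is easy for
this one quiver, and undoing the flips gives it in general. The second step is
to record how many diagonals start at each vertex. This turns the
triangulations into sequences of $n$ non-negative integers with sum $n$, and
Burnside's lemma gives the formula. Apart from that lemma, we quote only the
basic properties of flips from \cite{fst}, which are also the starting point
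of \cite{bt}.

In \cite{bt} and in \cite{glz} the first step is an induction on $n$. It needs
a case analysis of how vertices can be removed from and added to the quivers,
and an inspection of the $26$ classes for $n=5$. The count in \cite{bt} then
passes through rooted trees to a known formula for plane trees. Another proof,
in \cite{bprs}, combines Vatne's classification \cite{v} of the quivers of
type $D_n$ with generating functions. The first step can also be deduced from
the computation of cluster automorphism groups in \cite{ass}, which uses the
Auslander--Reiten quiver of the cluster category, and there is a version for
general surfaces in \cite{bs}. None of these results is used here.

Several ingredients of our proof have appeared before. Carrying an isomorphism
along mutations is a standard device in the study of cluster automorphisms,
see \cite[Proposition 2.4]{ass} and \cite{kp}. Lemma \ref{cycle} is remarked
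without proof in \cite{bt}, where the oriented cycle is an exceptional case.
Our point is that this case implies all the others. The correspondence between
triangulations and integer sequences is, up to conventions, due to Adachi
\cite[Theorem 1]{a}, and we include a short proof of it.

\section{Quiver mutation}
Our quivers have no loops and no oriented $2$-cycles, and an isomorphism is a
bijection of vertices preserving the number of arrows from each vertex to each
other vertex. To form the mutation $\mu_kQ$ of $Q$ at a vertex $k$, add an
arrow $i\to j$ for every path $i\to k\to j$, reverse the arrows at $k$, and
cancel pairs of opposite arrows. Mutation at $k$ is an involution. At a sink
or a source it only reverses arrows, and all orientations of a tree are
related by such mutations. We write $\mathcal{M}_n$ for the set of isomorphism
classes of quivers obtained by repeated mutation from an orientation of $D_n$,
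so that $d(n)=|\mathcal{M}_n|$.

\begin{lem}\label{four}
We have $d(4)=6$.
\end{lem}
\begin{proof}
The graph $D_4$ has four orientations up to isomorphism, which we call stars.
Let $K$ be the quiver with arrows $b\to a\to c$, $b\to a'\to c$ and $c\to b$.
Mutating a star at a sink or a source gives a star. The only other possibility
is to mutate at a centre with one or two incoming arrows, and this gives $K$.
Mutating $K$ at $b$ or $c$ gives a star, and at $a$ or $a'$ it gives the
oriented $4$-cycle. Every mutation of that cycle is isomorphic to $K$. So
$\mathcal{M}_4$ consists of the four stars, $K$ and the cycle.
\end{proof}

\section{Diagonals of a punctured $n$-gon and their quivers}
We recall the model of \cite{fst,s}. For $n\geq 2$, let $\mathcal{P}_n$ be a
disk with a puncture in the centre and $n$ vertices on the border, labelled
anticlockwise by the integers modulo $n$. It has two kinds of
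\emph{diagonals}.
\begin{itemize}
\item For integers $i,j$ with $2\leq j-i\leq n-1$, the \emph{chord}
  $[i,j]=[i+n,j+n]$ is a curve homotopic, in the punctured disk, to the border
  path $i,i+1,\dots,j$. It \emph{starts} at $i$, \emph{ends} at $j$,
  \emph{covers} the vertices $i+1,\dots,j-1$, and has \emph{length} $j-i$.
\item At each vertex \emph{start} two \emph{radii}. Both go to the puncture,
  and one carries the tag $+$ and the other the tag $-$.
\end{itemize}
Two chords \emph{cross} if they can be written as $[h,j]$ and $[i,k]$ with
$h<i<j<k$. A chord crosses the radii at the vertices it covers. Two radii
cross if they differ both in vertex and in tag. A \emph{triangulation} is a
maximal set of pairwise non-crossing diagonals, and $\mathcal{T}_n$ is the set
of triangulations. The $n$ radii with a given tag form a triangulation, which
we call a \emph{wheel}.

A triangulation $\Delta$ has at least two radii. Indeed, some vertex is
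covered by no chord of $\Delta$ (take the start of a longest chord, if there
are chords), and a lone radius could be joined by the other radius at its
vertex. By the crossing rule, there are now two possibilities. They define the
quiver $Q_\Delta$, with vertex set $\Delta$, as follows
\cite[Definitions 4.1 and 9.6]{fst}.
\begin{enumerate}
\item[(I)] All radii of $\Delta$ have the same tag. Then $\Delta$ cuts
  $\mathcal{P}_n$ into triangles. For each triangle, draw an arrow
  $\alpha\to\beta$ whenever $\alpha,\beta\in\Delta$ are sides of it and
  $\beta$ follows $\alpha$ in clockwise order. Then cancel pairs of opposite
  arrows.
\item[(II)] There are exactly two radii in $\Delta$, and they start at the
  same vertex. Draw one of them as a loop enclosing the other, and apply the
  rule in (I) to the triangles outside the loop. Then give the enclosed radius
  the same arrows as the loop.
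\end{enumerate}
For example, the quiver of a wheel is an oriented $n$-cycle when $n\geq 3$.
For $n\geq 4$, the two radii at $0$ and the chords $[0,2],\dots,[0,n-1]$ form
a triangulation whose quiver is an orientation of $D_n$.

We use the following standard facts. They are the case of the once-punctured
disk in \cite[Theorem 7.9, Proposition 7.10 and Lemma 9.7]{fst}.
\begin{enumerate}
\item[(F1)] Each $\Delta\in\mathcal{T}_n$ has $n$ elements. For
  $\alpha\in\Delta$, exactly one triangulation other than $\Delta$ contains
  $\Delta\setminus\{\alpha\}$. It is called the \emph{flip} $\mu_\alpha\Delta$,
  and we denote its new diagonal by $\alpha^*$.
\item[(F2)] Any two triangulations are joined by a sequence of flips.
\item[(F3)] We have $Q_{\mu_\alpha\Delta}=\mu_\alpha Q_\Delta$, when the
  vertex $\alpha$ is renamed $\alpha^*$.
\end{enumerate}
By (F2), (F3) and the second example above, $\Delta\mapsto Q_\Delta$ maps
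$\mathcal{T}_n$ onto $\mathcal{M}_n$ for $n\geq 4$.

Let $\iota$ be the permutation of the diagonals which inverts all tags, and
let $G\cong\Z/n\times\Z/2$ be the group generated by the rotations and
$\iota$. It preserves crossings, so it acts on $\mathcal{T}_n$. Each $g\in G$
restricts to an isomorphism $Q_\Delta\to Q_{g\Delta}$, as is clear from (I)
and (II).

\section{Bijection between quivers of type $D_n$ and triangulations up to
symmetry}
In this section $n\geq 5$. We only have to examine one quiver.

\begin{lem}\label{cycle}
If $Q_\Delta$ is an oriented $n$-cycle, then $\Delta$ is a wheel.
\end{lem}
\begin{proof}
Let $k\geq 2$ be the number of radii in $\Delta$. If $k\geq 3$, we are in case
(I), and the $k$ triangles at the puncture join the radii into an oriented
$k$-cycle in $Q_\Delta$. An $n$-cycle contains no shorter cycle, so $k=n$ and
$\Delta$ is a wheel.

If $k=2$, the two radii have the same neighbours in the underlying graph of
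$Q_\Delta$. In case (II) this holds by definition. In case (I) they are sides
of the same two triangles, the two arrows between them cancel, and each is
adjacent to just those third sides of these triangles which are chords. But
distinct vertices $u,v$ of the $n$-cycle $\Z/n$ have the same neighbours only
if $u+1=v-1$ and $u-1=v+1$. This forces $n$ to divide $4$, so $k\neq 2$.
\end{proof}

\begin{thm}\label{bijection}
Let $\Delta,\Delta'\in\mathcal{T}_n$, where $n\geq 5$. Every isomorphism
$f\colon Q_\Delta\to Q_{\Delta'}$ is the restriction of an element of $G$.
Hence $\Delta\mapsto Q_\Delta$ induces a bijection
$\mathcal{T}_n/G\to\mathcal{M}_n$.
\end{thm}
\begin{proof}
We use induction on the number of flips needed to turn $\Delta$ into a wheel.
This number is finite by (F2).

If $\Delta$ is a wheel, then so is $\Delta'$, by Lemma \ref{cycle}. Since $G$
is transitive on the $2n$ radii, some $g\in G$ agrees with $f$ on one radius
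of $\Delta$, and then $g\Delta=\Delta'$. Two isomorphisms of oriented cycles
which agree at one vertex are equal, so $g$ restricts to $f$.

Otherwise, choose $\alpha\in\Delta$ so that $\mu_\alpha\Delta$ is closer to a
wheel, and put $\beta=f(\alpha)$. By (F3), the map which agrees with $f$ on
$\Delta\setminus\{\alpha\}$ and sends $\alpha^*$ to $\beta^*$ is an
isomorphism $Q_{\mu_\alpha\Delta}\to Q_{\mu_\beta\Delta'}$. By induction it is
the restriction of some $g\in G$. The triangulation $g\Delta$ contains
$\Delta'\setminus\{\beta\}$ and differs from
$g(\mu_\alpha\Delta)=\mu_\beta\Delta'$. So $g\Delta=\Delta'$ by (F1). Hence
$g\alpha=\beta$, and $g$ restricts to $f$.

This shows that the map $\mathcal{T}_n/G\to\mathcal{M}_n$ is injective. We saw
in Section 2 that it is well defined and surjective.
\end{proof}

\section{The number of triangulations up to symmetry}
Let $\mathcal{Z}_n$ be the set of sequences $(a_i)_{i\in\Z/n}$ of non-negative
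integers with sum $n$. We have
\[
|\mathcal{Z}_n|=\binom{2n-1}{n}=\frac12\binom{2n}{n}.
\]
To a triangulation $\Delta$ we attach the sequence whose $i$-th entry is the
number of diagonals of $\Delta$ starting at $i$. It lies in $\mathcal{Z}_n$ by
(F1).

\begin{prop}\label{sequences}
Let $n\geq 2$ and $a\in\mathcal{Z}_n$. The triangulations with sequence $a$
form exactly one orbit under $\iota$.
\end{prop}
\begin{proof}
We use induction on $n$. For $n=2$ there are no chords. The two wheels have
the sequence $(1,1)$, and the other two triangulations, each a pair of radii
at one vertex, have $(2,0)$ and $(0,2)$. Now let $n\geq 3$.

Suppose that $a=(1,\dots,1)$. If $[i,j]$ is a shortest chord of a
triangulation, then no diagonal of that triangulation starts at $i+1$, since
it would cross $[i,j]$ or be a shorter chord. So the triangulations with
sequence $a$ have no chords, and they are the two wheels.

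For any other $a$ there is an $i$ with $a_{i-1}>0$ and $a_i=0$. We claim that
every $\Delta$ with sequence $a$ contains the chord $\varepsilon=[i-1,i+1]$.
The diagonals crossing $\varepsilon$ are those which start or end at $i$. No
diagonal of $\Delta$ starts at $i$, as $a_i=0$. None ends at $i$, as a chord
ending at $i$ crosses every diagonal starting at $i-1$, and $a_{i-1}>0$. So
$\varepsilon\in\Delta$ by maximality.

Now cut off the vertex $i$, so that $\varepsilon$ becomes a border edge. This
is a bijection from the triangulations of $\mathcal{P}_n$ containing
$\varepsilon$ to the triangulations of $\mathcal{P}_{n-1}$, and it commutes
with $\iota$. Its effect on sequences is to delete the $i$-th entry, which is
zero, and to lower the preceding entry by one. The triangulations with
sequence $a$ therefore correspond to those with a fixed sequence
$a'\in\mathcal{Z}_{n-1}$, and these form one orbit by induction.
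\end{proof}

\begin{cor}
The number of quivers in the mutation class of type $D_n$ is $6$ for $n=4$,
and for $n\geq 5$ it is
\[
d(n)=\frac{1}{2n}\sum_{d|n}\phi(n/d)\binom{2d}{d}.
\]
\end{cor}
\begin{proof}
The case $n=4$ is Lemma \ref{four}, so let $n\geq 5$. Rotating a triangulation
shifts its sequence cyclically. By Theorem \ref{bijection} and Proposition
\ref{sequences}, $d(n)$ is thus the number of orbits of $\Z/n$ on
$\mathcal{Z}_n$. For each divisor $d$ of $n$ there are $\phi(n/d)$ shifts of
order $n/d$. Such a shift fixes exactly the sequences which consist of $n/d$
copies of an element of $\mathcal{Z}_d$, and there are
$\frac12\binom{2d}{d}$ of these. By Burnside's lemma the number of orbits is
the average number of fixed points, that is,
\[
d(n)=\frac1n\sum_{d|n}\phi(n/d)\cdot\frac12\binom{2d}{d}. \qedhere
\]
\end{proof}

\end{document}
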